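\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pro}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\ii}{\mathfrak i}
\newcommand{\e}{\mathrm e}
\newcommand{\ord}[1]{\langle #1\rangle}
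\DeclareMathOperator{\Ku}{\mathcal Ku}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Knum}{K_{num}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Gepner Points of Kuznetsov Components\\ and the Large-Volume Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth Fano hypersurface of degree $d\geq3$ and of any dimension. We prove that the Serre-invariant Gepner stability condition on the Kuznetsov component $\Ku(X)$ is the restriction of a stability condition on $\Db(X)$ which deforms to the large-volume limit. This applies in particular to the stability condition constructed by Liu for cubic fivefolds. For the proof, we extend the Gepner point to an explicit family of complex dimension $d-1$, parametrized by star-shaped $d$-gons. We also show that, on any smooth projective variety, the stability conditions whose phases are raised uniformly by less than one under the hyperplane twist form a connected set.
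\end{abstract}

\tableofcontents

\section{Introduction}

A smooth Fano hypersurface $X$ carries two distinguished kinds of Bridgeland stability conditions \cite{Bri}. On $\Db(X)$ there are the conditions near the large-volume limit constructed by Li \cite{Li26}. They single out a connected component $\Stab^\dagger(X)$ of the stability manifold \cite{LLL}. On the Kuznetsov component $\Ku(X)$ there is a Serre-invariant condition of Gepner type. It was constructed for cubic 5-folds by Liu \cite[Theorem 1.1]{Liu}, in degrees $3$, $4$ and $6$ by Wu \cite{Wu}, and in all degrees by Aravena--Liu--Tevelev \cite{ALT}.

The two constructions are unrelated. As Liu points out, the restriction criterion of \cite{BLMS} typically needs small volume, and so it does not apply to Li's conditions. The Gepner point can be extended to $\Db(X)$ by gluing, but this gives no control over the connected component of the extension, and stability manifolds can be disconnected \cite{OY,Wu}. In this paper we join the two constructions, for every degree and dimension.

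\subsection*{Main results}

Let $X=\{W=0\}\subset\pro^{n+1}$ be a smooth hypersurface of degree $3\leq d\leq n+1$, and let $\ell=n+2-d$. The \textbf{Kuznetsov component} $\Ku(X)=\ord{\cO_X,\dots,\cO_X(\ell-1)}^\perp$ appears in the semi-orthogonal decomposition
\begin{equation}\label{eq:SOD}
\Db(X)=\ord{\cO_X(-\ell),\dots,\cO_X(-1),\Ku(X)}.
\end{equation}
Its rotation functor $\tau=\mathbf L_{\cO_X}(-\otimes\cO_X(1))$ satisfies $\tau^d\cong[2]$. The \textbf{Gepner stability condition} $\sigma_X$ is characterized, up to the $\C$-action, by the property that $\tau$ preserves semistability and mass and adds $2/d$ to all phases. Let $\Stab(X)$ be the space of stability conditions on $\Db(X)$ with respect to the lattice of Hilbert polynomials.

\paragraph{From large volume to the Gepner point.} Our main result is the following.

\begin{theorem}[Section \ref{sec:main}]\label{thm:main}
Let $X$ be a smooth Fano hypersurface of degree $d\geq3$. There is a continuous path $(\sigma_t)_{t\geq0}$ in $\Stab^\dagger(X)$ with the following properties.
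\begin{enumerate}[nosep]
\item $\sigma_0$ is one of Li's large-volume stability conditions.
\item For $t\geq1$, the condition $\sigma_t$ restricts to $\Ku(X)$, and its restriction is $\sigma_X$. In particular, for every $\sigma_t$-semistable $E\in\Ku(X)$, the object $\mathsf S_{\Ku(X)}E$ is $\sigma_t$-semistable and
\[
\phi_{\sigma_t}(\mathsf S_{\Ku(X)}E)=\phi_{\sigma_t}(E)+\frac{(n+2)(d-2)}{d}.
\]
\item For $t\geq1$, the $\sigma_t$-stable objects are the $\sigma_X$-stable objects and the shifts of $\cO_X(-j)$ for $1\leq j\leq\ell$. The phase of $\cO_X(-j)$ is $p-jt$ for a constant $p$. Thus the phases separate the components of \eqref{eq:SOD} as $t\to\infty$.
\end{enumerate}
\end{theorem}

For $(n,d)=(5,3)$ the restriction is the stability condition of \cite[Theorem 1.1]{Liu}, with phase shift $7/3$. The assertion that it comes from $\Stab^\dagger(X)$ is, to our knowledge, new already in this case. By (3), every moduli space of $\sigma_X$-semistable objects is a moduli space for $\sigma_1$. It is therefore reached from the large-volume limit by crossing finitely many walls.

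The proof has two ingredients of independent interest.

\paragraph{Polygons.} By Orlov's theorem, $\Ku(X)$ is the category $\MF(W)$ of graded matrix factorizations. Let $k(j)=\tau^jk$ be the twists of the residue field. We use the lattice of rank $d-1$ described in \S\ref{subsec:MF}. Let $\Pi_d$ be the space of $d$-periodic sequences of non-zero complex numbers $v_j=|v_j|\e^{\ii\pi\phi_j}$, together with their phases $\phi_j\in\R$, such that
\[
0<\phi_{j+1}-\phi_j<1,\qquad \phi_{j+d}=\phi_j+2,\qquad v_1+\dots+v_d=0.
\]
These are the vertices of $d$-gons that are star-shaped about their centroid. The space $\Pi_d$ is a connected complex manifold of dimension $d-1$.

\begin{theorem}[Section \ref{sec:polygons}]\label{thm:polygon}
Let $W$ be a form of degree $d\geq3$ with an isolated singularity. There is an open embedding $\Pi_d\to\Stab(\MF(W))$, $v\mapsto\sigma_v$, such that $k(j)$ is $\sigma_v$-semistable with central charge $v_j-v_{j-1}$. The stability conditions whose phases are all raised by at least a positive constant under $\tau$ are exactly the $\sigma_v$ with $v$ strictly convex. The regular polygons give the Gepner stability conditions.
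\end{theorem}

For cubic 5-folds, the triangles give the $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit of \cite{Liu}. For $d\geq4$ the family has larger dimension than the orbit of the Gepner point.

\paragraph{The restriction chamber.} Let $X\subset\pro^M$ be any smooth connected projective variety of positive dimension. Let $\cU(X)\subset\Stab(X)$ be the open set of those $\sigma$ for which there is $\theta<1$ such that $\phi^+_\sigma(E(1))\leq\phi^+_\sigma(E)+\theta$ for all $E\neq0$.

\begin{theorem}[Section \ref{sec:chamber}]\label{thm:chamber}
The set $\cU(X)$ is connected and contains large-volume stability conditions, so $\cU(X)\subset\Stab^\dagger(X)$. Every member of $\cU(X)$ is geometric, and is determined by its central charge and the phase of a point.
\end{theorem}

To prove Theorem \ref{thm:main}, we deform the regular $d$-gon until it is nearly a triangle, with $d-3$ very short edges. We show that the corresponding objects $k(j)$ are the only stable objects of small mass, so that their phases can be raised freely. We then glue on the line bundles in \eqref{eq:SOD}, again with small masses, and raise their phases too. A suitable choice of phases lands in $\cU(X)$.

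\subsection*{Background and related work}

\paragraph{Gepner-type stability conditions.} Their existence was conjectured by Toda \cite{Tod}; existence and uniqueness for smooth hypersurfaces are proved in \cite{ALT}. Our proof of Theorem \ref{thm:polygon} follows the plan of \cite{ALT}: treat Fermat polynomials by tensoring with type $A$ quivers, and pass to linear sections, as is also done in \cite{Wu}. The tensor product step of \cite{ALT} uses an eigenvector of the quiver. We replace it by a gluing argument that works for all convex polygons. The relation between convex polygons and stability conditions on the quiver itself appears in \cite{Qiu}.

\paragraph{Paths of stability conditions.} The non-commutative minimal model program \cite{HL,HLJR} predicts that semi-orthogonal decompositions such as \eqref{eq:SOD} arise from paths in the stability manifold. Karube--Robotis--Zuliani \cite{KRZ} study such paths for several Fano varieties. They obtain geometric stability conditions by gluing along the Kuznetsov decomposition, for instance on cubic 4-folds without a plane. The program also predicts that the central charge along the path can be taken from quantum cohomology. We do not prove this stronger statement.

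\paragraph{Techniques.} The partial order on stability conditions, and the Bayer and restriction properties, come from Li's work \cite{Li25,Li26}. The set $\cU(X)$ is defined by a uniform version of his restriction-1 property. The quadratic forms in Proposition \ref{prop:sum} are in the spirit of \cite{YLiu,Li25}. Proposition \ref{prop:glue} relaxes the hypothesis of Collins--Polishchuk gluing \cite{CP}; see also \cite{Kaw,EH}. Massless objects are studied systematically in \cite{BPPW}.

\subsection*{Plan of the paper}

Section \ref{sec:operations} develops operations on stability conditions in an arbitrary category. Section \ref{sec:polygons} proves Theorem \ref{thm:polygon}. Section \ref{sec:triangle} treats the degeneration to a triangle, which is needed only for $d\geq4$. Section \ref{sec:chamber} proves Theorem \ref{thm:chamber}, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

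\subsection*{Notations and conventions}
\begin{itemize}[nosep,leftmargin=1.2em]
\item We work over $\C$. Triangulated categories are idempotent complete, with smooth and proper dg enhancements. Functors are derived and enhanced. An \emph{extension} of objects means a finite iterated extension.
\item A stability condition $\sigma=(\cP,Z)$ has the support property with respect to a lattice $\varLambda$ which is a quotient of $\Knum$. We write $\|E\|$ for a norm of the class of $E$, $\phi^\pm(E)$ for its extreme phases, $m(E)$ for its mass, and $E_{>t}\to E\to E_{\leq t}$ for its truncation triangle. The \emph{stable factors} of $E$ are the Jordan--H\"older factors of its Harder--Narasimhan (HN) factors.
\item $\sigma\ord a$ is obtained by adding $a$ to all phases, so its central charge is $\e^{\ii\pi a}Z$. For an auto-equivalence $\varPhi$, the condition $\varPhi^*\sigma$ gives $E$ the phases and central charge of $\varPhi E$.
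\item $\sigma\leq\sigma'$ means that $\phi^+_\sigma(E)\leq\phi^+_{\sigma'}(E)$ for all $E\neq0$. Equivalently, the same holds for $\phi^-$. We write $\sigma<\sigma'$ if $\sigma\ord\varepsilon\leq\sigma'$ for some $\varepsilon>0$. This is an open condition on the pair.
\item For a fixed split generator $G$, put $\nu(E)=\sum_p\hom(G,E[p])$. This is subadditive in triangles. For fixed $A$, each of $\|E\|$, $\sum_p\hom(A,E[p])$ and $\sum_p\hom(E,A[p])$ is at most a constant times $\nu(E)$.
\item The letters $c$ and $C$ denote positive constants.
\end{itemize}

\section{Operations on stability conditions}\label{sec:operations}

\subsection{General theory}

We use the following standard facts.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} If $0<\eta<1/8$ and $|Z'(E)-Z(E)|<\sin(\pi\eta)|Z(E)|$ for all semistable $E$, then $\sigma$ deforms to a stability condition with central charge $Z'$, and $\phi^\pm$ change by less than $\eta$. The function $\log m_\sigma(E)$ is continuous in $\sigma$, uniformly in $E$. See \cite[Theorem 7.1, Proposition 8.1]{Bri}.

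\item\label{G2} Let $Q$ be a quadratic form which is negative definite on $\ker Z$ and non-negative on $\sigma$-semistable classes. Then paths and homotopies of central charges starting at $Z$, on whose kernels $Q$ is negative definite, lift to $\Stab$. The form $Q$ stays non-negative on semistable classes. See \cite[Proposition A.5]{BMS}.

\item\label{G3} Mass is subadditive in triangles \cite[Proposition 3.3]{Ike}. One has $\|E\|\leq Cm(E)$. If $\phi^+(E)-\phi^-(E)\leq a<1$, then $|Z(E)|\geq\cos(\pi a/2)\,m(E)$.

\item\label{G4} Let $F\colon\cD'\to\cD$ have a left adjoint $L$ whose image split-generates $\cD'$. Suppose that $FL\cP(t)\subset\cP(\geq t)$ for all $t$. Then $(F^{-1}\cP,Z\circ F)$ is a stability condition on $\cD'$. This is \cite[Theorem 2.1.2]{Pol}, applied to the Ind-completions and to each t-structure $\cP(>t)$. The functor $F$ detects compact objects because the categories are smooth and proper; compare \cite[\S3]{Wu}.

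\item\label{G5} Let $\sigma_t$ be a path with $Z_t$ of class $C^1$. For a $\sigma_t$-stable $A$, put $\dot\phi(A)=\pi^{-1}\Im(\dot Z_t(A)/Z_t(A))$. Given $G\neq0$, choose a $\sigma_t$-stable $A_t$ of phase $\phi_t^+(G)$ with $\Hom(A_t,G)\neq0$. Stability is open, so $\phi_s^+(G)\geq\phi_s(A_t)$ for $s$ near $t$, with equality at $s=t$. Hence $\dot\phi(A_t)$ bounds the right Dini derivatives of $\phi_t^+(G)$ from below, and the left ones from above. So bounds on $\dot\phi(A_t)$ integrate to bounds on $\phi_t^+(G)$. The dual statement holds for $\phi^-$.
\end{enumerate}

The first part of the next lemma is a known refinement of \cite[Lemma 6.4]{Bri}; compare \cite{FLZ}.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[nosep]
\item If $Z=Z'$ and $\sigma\ord{-1}\leq\sigma'\leq\sigma\ord1$, then $\sigma=\sigma'$.
\item If $\sigma\leq\sigma'$ and $\sigma'\not\leq\sigma\ord a$, where $a\leq1$, then $\cP(\leq t)\cap\cP'(>t+a)\neq0$ for some $t$.
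\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $E\in\cP(t)$, and let $A\to E\to B$ be its $\sigma'$-truncation at $t$. Then $A\in\cP'(t,t+1]$. Since $B[-1]\in\cP(\leq t)$, also $A\in\cP(t-1,t]$. The two corresponding half-planes are disjoint, so $A=0$. Thus $\sigma'\leq\sigma$, and we conclude by symmetry.

(2) Choose $A\in\cP'(>t+a)$ outside $\cP(>t)$, and truncate it with respect to $\sigma$. Since $A_{>t}[1]\in\cP'(>t+1)$, the object $A_{\leq t}$ lies in the intersection.
\end{proof}

\subsection{Sums of stability conditions}

\begin{proposition}\label{prop:sum}
Suppose that $\sigma\leq\sigma'<\sigma\ord1$. Then the segment $Z_t=(1-t)Z+tZ'$ lifts to a non-decreasing path from $\sigma$ to $\sigma'$. In particular, there is a unique stability condition $\sigma+\sigma'$ with central charge $Z+Z'$ and $\sigma\leq\sigma+\sigma'\leq\sigma'$. It depends continuously on the pair.
\end{proposition}
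\begin{proof}
Choose $\psi<1$ with $\sigma'\leq\sigma\ord\psi$. If $E$ is $\sigma$-semistable, then $Z'(E)/Z(E)$ has argument in $[0,\pi\psi]$, and $|Z(E)|,|Z'(E)|\geq c\|E\|$ by \ref{G3}. So for small $c'>0$ the form
\[
Q=\Re(\e^{-\ii\pi\psi/2}\overline ZZ')-c'\|\cdot\|^2
\]
is non-negative on $\sigma$-semistable classes. For $(t,a)\in[0,1]\times[0,\psi]$, its first term is non-positive on the kernel of $(1-t)Z+t\e^{-\ii\pi a}Z'$. By \ref{G2} these central charges lift to a family $\sigma_{t,a}$, with $\sigma_{0,a}=\sigma$ and $\sigma_{1,a}=\sigma_{1,0}\ord{-a}$.

The form $Q'=\Im(\overline ZZ')$ is non-negative on $\sigma$-semistable classes and vanishes on $\ker Z_t$. Applying \ref{G2} to $Q+\lambda Q'$ for all $\lambda>0$ shows that $Q'\geq0$ on $\sigma_{t,0}$-semistable classes. Since $\pi\dot\phi=Q'/|Z_t|^2$, the path $\sigma_{t,0}$ is non-decreasing by \ref{G5}. In the same way $\sigma_{t,\psi}$ is non-increasing. Hence $\sigma\leq\sigma_{1,0}\leq\sigma\ord\psi$, and Lemma \ref{lem:rigid}(1) gives $\sigma_{1,0}=\sigma'$. Uniqueness and continuity follow from the same lemma and \ref{G1}.
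\end{proof}

\begin{definition}
A \textbf{cycle} of length $m$ is a sequence $(\sigma_j)_{j\in\Z}$ of stability conditions with $\sigma_j<\sigma_{j+1}$, $\sigma_{j+m}=\sigma_j\ord2$ and $Z_1+\dots+Z_m=0$.
\end{definition}

\begin{lemma}\label{lem:cycle}
\begin{enumerate}[nosep]
\item In a cycle of length $m\geq3$ one has $\sigma_{j+1}<\sigma_j\ord1$ for all $j$.
\item If $\sigma<\sigma'<\sigma\ord1$, then $\sigma<\sigma+\sigma'<\sigma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\varepsilon>0$ with $\sigma_j\ord\varepsilon\leq\sigma_{j+1}$ for all $j$. Suppose that $\sigma_1\not\leq\sigma_0\ord{1-\eta}$, where $0<\eta<\varepsilon/2$. After a common rotation, Lemma \ref{lem:rigid}(2) gives $0\neq B\in\cP_0(\leq0)\cap\cP_1(>1-\eta)$. Then
\[
B\in\cP_j\big(1-\eta+(j-1)\varepsilon,\ 2-(m-j)\varepsilon\big]\qquad(1\leq j\leq m).
\]
By \ref{G3}, $\Im Z_1(B)\leq C\eta\|B\|$ and $\Im Z_2(B)\leq-c\|B\|<0$. Moreover $\Im Z_j(B)\leq0$ for $3\leq j\leq m$. The sum vanishes, so $\eta\geq c/C$.

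(2) Apply (1) to the cycle $\sigma<\sigma'<(\sigma+\sigma')\ord1<\sigma\ord2$ of length $3$.
\end{proof}

\subsection{Gluing with a small gap}

\begin{proposition}\label{prop:glue}
Let $\cD=\ord{\cD_1,\cD_2}$, and let $\sigma_j$ be a stability condition on $\cD_j$ with lattice $\varLambda_j$. Suppose that for some $\varepsilon>0$,
\begin{equation}\label{eq:gap}
\Hom\big(\cP_1(t),\cP_2(<t+\varepsilon)\big)=0\qquad\text{for all }t.
\end{equation}
Then there is a unique stability condition $\sigma$ on $\cD$, with lattice $\varLambda_1\oplus\varLambda_2$ and central charge $Z_1+Z_2$, such that $\cP_j(t)\subset\cP(t)$ for all $j,t$. If $\varepsilon>1$, then $\cP(t)=\cP_1(t)\oplus\cP_2(t)$.
\end{proposition}
\begin{proof}
Write $E_2\to E\to E_1$ for the decomposition of $E$. Suppose that $\sigma$ exists and $E\in\cP(t)$. By adjunction $E_1\in\cP_1(\geq t)$ and $E_2\in\cP_2(\leq t)$. The triangle then gives
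\begin{equation}\label{eq:components}
E_1\in\cP_1[t,t+1],\qquad E_2\in\cP_2[t-1,t].
\end{equation}
Uniqueness now follows from Lemma \ref{lem:rigid}(1). If $\varepsilon>1$, the HN factors of $E_2$ and $E_1$ can be sorted by phase, because the relevant extensions split by \eqref{eq:gap}. This proves the last statement. For existence in general we may assume that $\varepsilon\leq1/2$.

\smallskip\noindent\textbf{Step 1: an estimate.} Suppose that $\sigma$ exists and that $E$ is semistable, say of phase $0$. Put $A=E_1$ and $B=E_2[1]$. We claim that
\begin{equation}\label{eq:estimate}
A\in\cP[0,1-\varepsilon),\qquad B\in\cP(\varepsilon,1],\qquad |Z(E)|\geq\sin(\pi\varepsilon)\,m(A).
\end{equation}
The composite $A\to B\to B_{\leq0}$ vanishes by \eqref{eq:gap}. So $B\to B_{\leq0}$ factors through $E[1]$, and $B_{\leq0}=0$.

For $0\leq s<1$, the map $A_{>s}\to B$ factors through $B_{>s+\varepsilon}$ by \eqref{eq:gap}. The resulting map is injective in the heart $\cP(0,1]$. Indeed, if $K$ is its kernel, then $K\to A$ factors through $E$ and so vanishes. Then $K\to A_{>s}$ factors through $A_{\leq s}[-1]$ and vanishes too.

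Let $\mu_A$ and $\mu_B$ be the measures on $(0,1)$ which give the phase of each HN factor the weight $\Im Z$ of that factor. They have the same total weight, and injectivity gives $\mu_A(s,1)\leq\mu_B(s+\varepsilon,1)$. The first two assertions follow. Since $\cot$ is decreasing,
\[
Z(E)=\Re Z(A)-\Re Z(B)\geq m(A_{\leq0})+\int\big(\cot\pi s-\cot\pi(s+\varepsilon)\big)\,d\mu_A(s).
\]
The integrand is at least $\sin(\pi\varepsilon)/\sin(\pi s)$, which proves \eqref{eq:estimate}.

\smallskip\noindent\textbf{Step 2: deformation.} The gluing exists for $(\sigma_1,\sigma_2\ord2)$. So it suffices to show that if it exists for $(\sigma_1,\sigma_2)$, then it exists for $(\sigma_1,\sigma_2\ord{-a})$ whenever $0\leq a\leq a_0$, where $a_0>0$ depends only on $\varepsilon$.

Put $\eta=\varepsilon/5$. By \eqref{eq:estimate}, $|Z_2(E)|\leq(1+1/\sin\pi\varepsilon)|Z(E)|$ for semistable $E$. By \ref{G1} there is $a_0=a_0(\varepsilon)\leq\eta$ such that $Z'=Z_1+\e^{-\ii\pi a}Z_2$ lifts to a stability condition $\sigma'$ whose phases differ from those of $\sigma$ by less than $\eta$.

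Let $E$ be $\sigma'$-semistable, say of phase $0$. By \eqref{eq:estimate},
\[
E_1\in\cP(-\eta,1-\varepsilon+\eta),\qquad E_2\in\cP(-1+\varepsilon-\eta,\eta).
\]
Let $F=(E_1)_{<0}$, and let $E'$ be the fibre of $E\to F$. As an extension of $E_2$ and $(E_1)_{\geq0}$, it lies in $\cP'(>-1)$. As an extension of $F[-1]$ and $E$, it lies in $\cP'(\leq0)$. So $\Im Z'(F)=-\Im Z'(E')\geq0$, which forces $F=0$. Dually, the cone of $(E_2)_{>a}\to E$ lies in $\cP'[0,1)$, which forces $(E_2)_{>a}=0$.

By adjunction, $\cP_1(t)\subset\cP'(t-\eta,t]$ and $\cP_2(t+a)\subset\cP'[t,t+2\eta)$. On both subcategories $Z'$ takes values in the ray of phase $t$. Hence both are contained in $\cP'(t)$.
\end{proof}

\subsection{Raising the phases of light objects}

\begin{setting}\label{set:light}
Let $S_1,\dots,S_s$ be objects with linearly independent classes in $\varLambda$, whose $\Ext^1$-quiver has no loops or oriented cycles. We call them \textbf{$(C,\delta)$-light} for $\sigma$ if they are stable of one phase, $|Z(S_j)|\leq\delta$, and $\nu(F)\leq C|Z(F)|$ for every stable $F$ which is not a shift of some $S_j$.
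\end{setting}

\begin{proposition}\label{prop:rotate}
Let $\sigma^\delta$, for $\delta\in(0,1]^s$, be stability conditions for which the $S_j$ are $(C,1)$-light of phase $p$ with $|Z(S_j)|=\delta_j$, where $C$ and $p$ are independent of $\delta$. Let $p\leq q_1\leq\dots\leq q_s$ and $\eta>0$. Then there are $\delta$ and a stability condition $\sigma'$ in the connected component of $\sigma^\delta$ such that, for all $G\neq0$, the number $\phi^+_{\sigma'}(G)$ differs by at most $\eta$ from
\begin{equation}\label{eq:newphase}
\max\Big(\{\phi^+_{\sigma^\delta}(G)\}\cup\{q_j+m\mid\Hom(S_j[m],G)\neq0\}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Fix a projection $\varpi$ of $\varLambda_\R$ onto the span of the $S_j$. Suppose that the $S_j$ are $(C,\delta_1)$-light of phase $p$ for $\sigma$, and put $Z_t=Z+(\e^{\ii\pi t}-1)Z\circ\varpi$. Let $\cN\subset\cP(p)$ be the extension closure of the $S_j$. The quiver is acyclic, so the length of an object of $\cN$ is at most a constant times the length of its socle, and likewise for its top.

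\smallskip\noindent\textbf{Step 1: a small rotation.} Fix $a_0>0$ with $\pi a_0<\sin(\pi/100)$. We claim that if $\delta_1$ is small in terms of $C$, then $Z_t$ lifts over $[0,a_0]$ to a path $\sigma_t$ for which the $S_j$ are $(C',\delta_1)$-light. Here $C'$ depends only on $C$ and the fixed objects.

For small $\delta_1$ we have $|Z(\varpi E)|\leq|Z(E)|$ for stable $E$, and hence for semistable $E$. By \ref{G1} the path lifts, and phases move by less than $1/100$. Consequently $m_\sigma(F)\leq2|Z_t(F)|$ for every $\sigma_t$-stable $F$. If $F$ is a $\sigma_t$-stable factor of $S_j$, then $m_\sigma(F)\leq4\delta_1<1/C$, so $F\in\cN$. Comparing classes shows that $S_j$ is $\sigma_t$-stable, of phase $p+t$.

Now let $F$ be $\sigma_t$-stable and not a shift of an $S_j$. Let $\mu$ be the sum of $\nu$ over those $\sigma$-stable factors of $F$ that are not shifts of an $S_j$. Then $\mu\leq2C|Z_t(F)|$. It remains to bound the number of the other factors by a constant times $\mu$. If there are any, we may shift $F$ so that they all lie in the HN factor $F_p$ of phase $p$.

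By $\sigma_t$-stability, either $\Hom(S_j,F)=0$ for all $j$, or $\Hom(F,S_j)=0$ for all $j$. The cases are dual, and we treat the first. Let $N\subset F_p$ be the largest subobject in $\cN$. Then
\[
\hom(S_j,N)\leq\hom(S_j,F_{\leq p})\leq\hom(S_j,F_{>p}[1]),
\]
so $N$ has length $O(\mu)$. The quotient $F_p/N$ has no subobject in $\cN$. If it is non-zero, choose a simple subobject $A$, and let $A'\supset A$ be the largest subobject with $A'/A\in\cN$. Then $\hom(S_j,A'/A)\leq\hom(S_j,A[1])$, so $A'/A$ has length $O(\nu(A))$. The quotient by $A'$ again has no subobject in $\cN$. Repeating the argument proves the claim.

\smallskip\noindent\textbf{Step 2: any rotation.} Fix $a\geq0$ and $\eta'>0$. For small $\delta_1$, finitely many applications of Step 1 lift $Z_t$ over $[0,a]$, with a lightness constant $C''$ depending only on $C$ and $a$. Thus $|\dot\phi(A)|=O(C''\delta_1)$ for stable $A$ other than shifts of the $S_j$, while $\dot\phi(S_j)=1$.

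Put $b(G)=\max\{p+a+m\mid\Hom(S_j[m],G)\neq0\text{ for some }j\}$, with $\max\varnothing=-\infty$. Clearly $\phi_a^+(G)\geq b(G)$. For small $\delta_1$, \ref{G5} gives $\phi_a^+(G)\geq\phi_0^+(G)-\eta'$. Whenever $\phi_t^+(G)>b(G)$, the object $A_t$ in \ref{G5} is not a shift of an $S_j$. Hence also $\phi_a^+(G)\leq\max\{\phi_0^+(G),b(G)\}+\eta'$.

\smallskip\noindent\textbf{Step 3: iteration.} Take $\eta'=\eta/s$ and apply Step 2 with $a=q_1-p$. This fixes $\delta_1$, and works for all $\delta_2,\dots,\delta_s\leq\delta_1$. For the resulting stability condition, $S_2,\dots,S_s$ are light with the constant $\max\{C'',\nu(S_1)/\delta_1\}$, which is independent of $\delta_2,\dots,\delta_s$. Rotate them by $q_2-q_1$, which fixes $\delta_2$, and continue.
\end{proof}

\subsection{Hyperplane sections}

\begin{setting}\label{set:hyper}
Let $\cD$ and $\cD'$ carry auto-equivalences, both denoted by $\tau$. Let $\iota_*\colon\cD'\to\cD$ commute with $\tau$ and have adjoints $\iota^*\dashv\iota_*\dashv\tau\iota^*[-1]$, where the image of $\iota^*$ split-generates $\cD'$. Assume that the unit fits into functorial triangles
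\begin{equation}\label{eq:hyper}
\tau^{-1}E\xrightarrow{\ x\ }E\longrightarrow\iota_*\iota^*E,\qquad\text{with }\iota^*x=0.
\end{equation}
This holds for a smooth hyperplane section of a smooth projective variety, with $\tau=-\otimes\cO(1)$. It also holds for matrix factorizations; see \S\ref{subsec:MF}.
\end{setting}

The second part of the following lemma is modelled on Li's proof of the Bayer property \cite[\S2]{Li26}.

\begin{lemma}\label{lem:hyper}
Let $\sigma$ be a stability condition on $\cD$.
\begin{enumerate}[nosep]
\item If $\tau^*\sigma\leq\sigma\ord1$, then $\iota_*$ induces a stability condition $\sigma'$ on $\cD'$. It inherits every inequality between $\tau^*\sigma$ and some $\sigma\ord a$.
\item Let $\sigma'$ be a stability condition on $\cD'$ with $\iota_*\cP'(t)\subset\cP(t)$ for all $t$, and with $\sigma'\ord\varepsilon\leq\tau^*\sigma'$ for some $0\leq\varepsilon<1$. Then $\iota^*\cP(t)\subset\cP'[t,t+1-\varepsilon]$ and $\sigma\leq\tau^*\sigma\leq\sigma\ord1$.
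\item If moreover $\varepsilon>0$ and $\iota^*$ induces an injection of lattices, then $\sigma<\tau^*\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from \eqref{eq:hyper} and \ref{G4}.

(2) For $E\in\cP(t)$ we have $\Hom(\iota^*E,F)=\Hom(E,\iota_*F)$ and $\Hom(F,\iota^*E)=\Hom(\iota_*\tau F,E[1])$. This bounds the phases of $\iota^*E$. Then \eqref{eq:hyper} gives $\tau^{-1}E\in\cP[t-1,t]$.

(3) Let $0<\eta<\varepsilon/2$. Suppose that $E$ is semistable, say of phase $0$, and that $A=(\tau^{-1}E)_{>-\eta}\neq0$. We bound $\eta$ from below. Put $B=(\tau A)_{\leq0}$. By (2), $A,B\in\cP(-\eta,0]$. Let $H$ be the cone of the composite $g\colon A\xrightarrow{x}\tau A\to B$. It is an extension of $\iota_*\tau\iota^*A$ and $(\tau A)_{>0}[1]$, so $H\in\cP(>\varepsilon/2)$.

We claim that $H\in\cP(\leq1-\varepsilon)$. Let $D\in\cP(>-\varepsilon)$, and take a map $D\to H[-1]$. The composite $A\to\tau^{-1}E\xrightarrow{x}E$ factors through $g$, so it kills the induced map $D\to A$. Hence $D\to\tau^{-1}E$ factors through $\iota_*\iota^*E[-1]\in\cP(\leq-\varepsilon)$, and vanishes. Then $D\to A$ factors through $(\tau^{-1}E)_{\leq-\eta}[-1]$, and vanishes. Finally $D\to H[-1]$ factors through $B[-1]$, and vanishes. This proves the claim.

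Taking imaginary parts in $Z(H)=Z(B)-Z(A)$ now gives $m(H)\leq C\eta\,m(A)$. By (2), \ref{G3} and the support property, $m(\iota^*H)\leq Cm(H)$. On the other hand $\iota^*g=0$, so $\iota^*A[1]$ is a summand of $\iota^*H$. Thus $m(\iota^*H)\geq c\|\iota^*A\|\geq c'm(A)$, and $\eta$ is bounded below.
\end{proof}

\section{Polygons and stability conditions}\label{sec:polygons}

\subsection{Graded matrix factorizations}\label{subsec:MF}

Let $W\in\C[x_1,\dots,x_N]$ be a form of degree $d\geq3$ with an isolated singularity. We recall the standard properties of $\MF(W)$; see \cite{Orl,BFK} and \cite[\S2]{ALT}. The grading shift $\tau$ satisfies $\tau^d=[2]$, and the Jacobian ideal acts by zero. The twists $k(j)$ of the stabilized residue field split-generate. Their morphisms are computed by the Koszul complex:
\begin{equation}\label{eq:ext}
\Hom(k(j')[m],k(j))\neq0\ \Longrightarrow\ j+a=j'+bd\ \text{ and }\ m=2b-a\quad\text{for some }0\leq a\leq N,\ b\in\Z.
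\end{equation}
We allow $N=0$. Then $\MF(W)$ is the orthogonal sum of $d$ copies of $\Db(\C)$, generated by the $k(j)$.

Restriction to a hyperplane $x=0$ on which $W$ has an isolated singularity is an instance of Setting \ref{set:hyper}, with $\iota_*k(j)=k(j)$. A general hyperplane has this property.

Let $\varLambda$ be the image of $\mathrm K_0(\MF(W))$ in $\Z^d/\Z(1,\dots,1)$ under $E\mapsto(\chi(E,k(j)))_{j\in\Z/d}$. The class of $k$ corresponds to $(1-\tau^{-1})^N$, and $1-\tau^{-1}$ is invertible on $\R^d/\R(1,\dots,1)$. So $\varLambda_\R$ is spanned by the $k(j)$, with the single relation $\sum_{j\in\Z/d}[k(j)]=0$. Under this identification $\iota_*$ is the identity and $\iota^*=1-\tau^{-1}$ is injective.

\begin{lemma}\label{lem:unique}
Suppose that $\tau^*\sigma\leq\sigma\ord1$. Then the $k(j)$ are semistable. If their phases are non-decreasing in $j$, then $\sigma\leq\tau^*\sigma$, and $\sigma$ is determined among such stability conditions by these phases and by $Z$.
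\end{lemma}
\begin{proof}
All statements are clear for $N=0$. The first two follow by induction from Lemma \ref{lem:hyper}. Let $\sigma_1,\sigma_2$ have the same data. By induction they induce the same stability condition on a hyperplane section. Let $E\in\cP_1(t)$ and $F\in\cP_2(<t-1)$. By Lemma \ref{lem:hyper}(2), $\Hom(\iota^*E,\iota^*\tau^{-m}F)=0$ for all $m\geq0$. So every map $E\to F$ is divisible by all powers of $x$, and hence vanishes. By symmetry and Lemma \ref{lem:rigid}(1), $\sigma_1=\sigma_2$.
\end{proof}

\subsection{Tensor products with a quiver of type $A$}

The category $\MF(y^m)$ is $\Db(A_{m-1})$. Its indecomposable objects are the modules $M_{ab}=(\C[y]/y^{b-a})(b)$ for $a<b<a+m$, which correspond to the chords of an $m$-gon. For a category $\cC$, put $\cT_m=\cC\otimes\MF(y^m)$ and $\varPhi_{ab}(E)=E\boxtimes M_{ab}$. The following facts come from the corresponding ones for $\Db(A_{m-1})$.
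\begin{itemize}[leftmargin=1.2em]
\item The $\varPhi_{ab}$ are fully faithful, $\varPhi_{b,a+m}=\varPhi_{ab}[1]$, and there are triangles $\varPhi_{ab}\to\varPhi_{ac}\to\varPhi_{bc}$.
\item For each vertex $b$ there is a functor $V_b\colon\cT_m\to\cC$ with
\[
\Hom(M,\varPhi_{b-1,b}E)=\Hom(V_bM,E),\qquad\Hom(\varPhi_{b,b+1}E,M)=\Hom(E,V_bM[-1]).
\]
\item For $m\geq3$, the subcategory $\cT'=\ker V_1$ is generated by the chords avoiding the vertex $1$. It is a copy of $\cT_{m-1}$, and $\cT_m=\ord{\varPhi_{01}\cC,\cT'}=\ord{\cT',\varPhi_{12}\cC}$.
\end{itemize}

\begin{proposition}\label{prop:tensor}
Let $(\sigma_b)$ be a cycle of length $m\geq2$ on $\cC$. There is a unique stability condition $\sigma$ on $\cT_m$, with lattice $\varLambda\otimes\mathrm K_0(A_{m-1})$, such that $\varPhi_{b-1,b}\cP_b(t)\subset\cP(t)$ and $Z\circ\varPhi_{b-1,b}=Z_b$ for all $b,t$.
\end{proposition}
\begin{proof}
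For $m=2$ we have $\cT_2=\cC$, and $\sigma_2=\sigma_1\ord1$ by Lemma \ref{lem:rigid}(1). Let $m\geq3$. By Lemma \ref{lem:cycle}, $\rho=\sigma_1+\sigma_2$ exists and $\sigma_1<\rho<\sigma_2<\sigma_1\ord1$. So $\rho,\sigma_3,\dots,\sigma_m$ is a cycle of length $m-1$. By induction it gives a stability condition $\sigma'$ on $\cT'$.

\emph{Existence.} For $M\in\cT'$ we have
\[
\Hom(\varPhi_{01}E,M)=\Hom(\varPhi_{02}E,M),\qquad\Hom(M,\varPhi_{12}E)=\Hom(M,\varPhi_{02}E).
\]
Hence \eqref{eq:gap} holds for $(\sigma_1,\sigma')$ and for $(\sigma',\sigma_2)$. Let $\alpha$ and $\beta$ be the two gluings. They have the same central charge, and it suffices to show that they coincide.

Let $M$ be $\alpha$-semistable, say of phase $0$. By \eqref{eq:components} there is a triangle $M'\to M\to\varPhi_{01}E$ with $M'\in\cP'[-1,0]$ and $E\in\cP_1[0,1]$. For $F\in\cP_\rho(>1)\subset\cP_1(>0)$, the outer terms of the exact sequence
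\[
\Hom(\varPhi_{01}F,M)\to\Hom(F,E)\to\Hom(\varPhi_{02}F,M'[1])
\]
vanish. So $E\in\cP_\rho[0,1]\subset\cP_2[0,2]$. Now $\varPhi_{01}E$ is an extension of $\varPhi_{12}E[-1]$ and $\varPhi_{02}E$, so $M\in\cP_\beta[-1,1]$. Lemma \ref{lem:rigid}(1) gives $\alpha=\beta$.

\emph{Uniqueness.} Let $\sigma$ have the stated properties. By adjunction, $V_b(M_{>t})\in\cP_b(>t)$ and $V_b(M_{\leq t})[-1]\in\cP_{b+1}(\leq t)\subset\cP_b(\leq t)$. If $V_bM=0$, these two objects are isomorphic, and so both vanish. Thus $\sigma$ restricts to $\cT'$ and to $\varPhi_{02}\cC=\bigcap_{b\not\equiv0,2}\ker V_b$. The second restriction lies between $\sigma_1$ and $\sigma_2$, so it equals $\rho$. By induction the first equals $\sigma'$. Hence $\sigma=\alpha$ by Proposition \ref{prop:glue}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polygon}}

An element $z\in\Pi_d$ can also be read as the sequence of \emph{edges} of a strictly convex polygon. We begin with these polygons.

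\begin{proposition}\label{prop:convex}
For $z\in\Pi_d$ there is a unique stability condition $\sigma[z]$ on $\MF(W)$ such that $\sigma[z]<\tau^*\sigma[z]$ and $k(j)$ is semistable with the central charge and phase of $z_j$. It satisfies $\tau^*\sigma[z]<\sigma[z]\ord1$. The map $z\mapsto\sigma[z]$ is a homeomorphism onto $\{\sigma\mid\sigma<\tau^*\sigma\}$.
\end{proposition}
\begin{proof}
If $\sigma<\tau^*\sigma$, then the $\sigma_b=(\tau^b)^*\sigma$ form a cycle of length $d$. So $\tau^*\sigma<\sigma\ord1$ by Lemma \ref{lem:cycle}. By Lemma \ref{lem:unique}, $\sigma$ gives an element of $\Pi_d$ and is determined by it. The map to $\Pi_d$ is a local homeomorphism, since the condition $\sigma<\tau^*\sigma$ is open. It remains to prove existence, which is clear for $N=0$.

Suppose that $\sigma=\sigma[z]$ exists for $W$. We construct it for $W+y^d$. By the Thom--Sebastiani theorem \cite{BFK}, $\cT_d=\MF(W)\otimes\MF(y^d)$ is the category of factorizations of $W+y^d$ graded by $\Z^2/\Z(d,-d)$. Proposition \ref{prop:tensor} gives a stability condition on it. The auto-equivalence $\gamma=\tau\boxtimes\tau^{-1}$ sends $\varPhi_{b-1,b}E$ to $\varPhi_{b-2,b-1}\tau E$. So by uniqueness it preserves this stability condition.

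The functor $\cT_d\to\MF(W+y^d)$ which coarsens the grading has a right adjoint $\Ind$, and the composite endofunctor of $\cT_d$ is $\bigoplus_{j\in\Z/d}\gamma^j$. By \ref{G4}, $\Ind$ induces a stability condition $\sigma^+$. We divide its central charge by $d$. The objects $V_b\Ind E$ are twists of $\iota^*E$, so the class of $\Ind E$ and the class of $E$ in $\varLambda$ determine each other. Thus $\sigma^+$ has the support property with respect to $\varLambda$. Since
\[
\Ind\iota_*E=\bigoplus_{b=1}^d\varPhi_{b-1,b}\,\tau^{-b}E,
\]
the functor $\iota_*$ preserves semistability, phases and central charges. Lemma \ref{lem:hyper}(3) gives $\sigma^+<\tau^*\sigma^+$.

This treats all Fermat polynomials. Any $W$ is a sum of $d$-th powers of linear forms, so it is the restriction of a Fermat polynomial to a linear subspace. By Bertini's theorem, the Fermat polynomial has an isolated singularity on each member of a general flag containing that subspace. We conclude by Lemma \ref{lem:hyper}(1).
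\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
For $v\in\Pi_d$ we have $\sigma[v]<(\tau^{-1})^*\sigma[v]\ord1<\sigma[v]\ord1$. Define
\[
\sigma_v=\sigma[v]+(\tau^{-1})^*\sigma[v]\ord1.
\]
Then $Z(k(j))=v_j-v_{j-1}$, and Lemma \ref{lem:cycle}(2) gives
\begin{equation}\label{eq:sandwich}
\sigma[v]<\sigma_v<(\tau^{-1})^*\sigma[v]\ord1,\qquad\text{hence}\qquad\tau^*\sigma_v<\sigma_v\ord1.
\end{equation}
So $k(j)$ is semistable, of phase between $\phi_j$ and $\phi_{j-1}+1$. The map $v\mapsto\sigma_v$ is continuous and injective, and it is a linear isomorphism on central charges. Hence it is an open embedding. If $v$ is strictly convex with edges $z$, then $\sigma_v=\sigma[z]$ by Lemma \ref{lem:unique}. Finally, by uniqueness, $\tau^*\sigma[z]=\sigma[z]\ord{2/d}$ exactly when the polygon is regular.
\end{proof}

\begin{lemma}\label{lem:mass}
Every $\sigma$ in the connected component of the Gepner point satisfies $\nu\leq Cm_\sigma$, with $C$ locally uniform in $\sigma$. If the $k(j)$ are semistable, then $m_\sigma\leq C_W\max_j|Z(k(j))|\,\nu$, where $C_W$ is independent of $\sigma$.
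\end{lemma}
\begin{proof}
We may compute with $\nu(E)=\sum_{j=1}^d\sum_p\hom(E,k(j)[p])$. The tensor product $\overline E$ of $E$ with the Koszul complex on $x_1,\dots,x_N$ is a direct sum of $\nu(E)$ shifts of objects $k(j)$. It is also an extension of $2^N$ shifts of twists of $E$. At the Gepner point $\tau$ preserves mass, which gives the mass--Hom bound $\nu\leq Cm$ of \cite{ALT}. It spreads over the component by \ref{G1}.

Choose $M$ such that all $x_i^M$ lie in the Jacobian ideal. Then $E$ is a summand of its tensor product with the Koszul complex on the $x_i^M$. This is an extension of $M^N$ twists of $\overline E$, and the second bound follows.
\end{proof}

\section{Degeneration to a triangle}\label{sec:triangle}

The goal of this section is to deform the Gepner point so that $\tau$ lowers the phase of one object by a large amount, while still raising all phases by less than one.

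\begin{theorem}\label{thm:reflex}
The connected component of the Gepner point in $\Stab(\MF(W))$ contains a stability condition $\sigma'$ with
\[
\tau^*\sigma'<\sigma'\ord1\qquad\text{and}\qquad\phi^+_{\sigma'}(k)-\phi^-_{\sigma'}(k(-1))<4-d.
\]
\end{theorem}

For $d=3$ the Gepner point itself will do. For the rest of the section we assume that $r=d-3\geq1$.

\subsection{A family of subdivided triangles}

For $\delta\in[0,\infty)^r$ put $L=1+\sum\delta_j$. Let $Z^\delta$ be the central charge whose values on $k(0),\dots,k(r+2)$ are
\[
1,\quad\delta_1,\ \dots,\ \delta_r,\quad-L/2+\ii,\quad-L/2-\ii.
\]
These are the edges of a triangle with a subdivided base. Let $v$ be its sequence of $d$ vertices, normalized to have sum zero. If all $\delta_j>0$, then $v\in\Pi_d$. We then put $\sigma^\delta=\sigma_v$, choosing the phases so that $k(0),\dots,k(r)$ have phase $0$. By \eqref{eq:sandwich} and Lemma \ref{lem:unique},
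\[
\sigma^\delta\leq\tau^*\sigma^\delta<\sigma^\delta\ord1,
\]
and $\sigma^\delta$ induces the stability condition of the same name on a hyperplane section.

The objects $k(j)$ are stable. Indeed, let $A\subset k(j)$ be a stable subobject of the same phase. Each $x_i$ acts by zero on $k(j)$. So $x_i\colon\tau^{-1}A\to A$ factors through $(k(j)/A)[-1]$, and it vanishes because $\tau^*\sigma^\delta<\sigma^\delta\ord1$. Hence $A$ is a summand of its Koszul complex, and is a shift of some $k(j')$. By \eqref{eq:ext}, $A=k(j+a)[-a]$ with $a\geq0$. Comparing phases gives $a=0$.

\begin{lemma}\label{lem:uniform}
There is $\varepsilon>0$ such that $\tau^*\sigma^\delta\leq\sigma^\delta\ord{1-\varepsilon}$ for all $\delta\in(0,1]^r$.
\end{lemma}
\begin{proof}
For every $\delta\in[0,1]^r$ the origin lies in the interior of the triangle. So $v$ is the edge sequence of a non-degenerate, weakly convex polygon with non-zero edges. Its centred vertices form an element $w\in\Pi_d$. Put $\alpha=\sigma[w]$ and $\beta=\sigma_w$. They vary continuously on the compact cube. So by \eqref{eq:sandwich} there is $\varepsilon'>0$ with $\alpha\ord{\varepsilon'}\leq\beta\leq\alpha\ord{1-\varepsilon'}$ throughout. For $\delta\in(0,1]^r$ we have $\beta=\sigma[v]$, and hence $\beta\leq\sigma^\delta\leq(\tau^{-1})^*\beta\ord1$.

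Suppose that $\tau^*\sigma^\delta\not\leq\sigma^\delta\ord{1-\eta}$, where $0<\eta<\varepsilon'/2$. Lemma \ref{lem:rigid}(2) gives $t$ and $0\neq B\in\cP^\delta(\leq t)$ with $\tau B\in\cP^\delta(>t+1-\eta)$. Then
\[
B\in\cP_\beta(t-\eta,t]\subset\cP_\alpha(t-1+\varepsilon'/2,\,t-\varepsilon'].
\]
By Lemma \ref{lem:mass}, $|\Im(\e^{-\ii\pi t}Z_\alpha(B))|\geq c\,\nu(B)$.

On the other hand, $\tau^jB\in\cP^\delta(t+1-\eta,t+2]$ for $1\leq j\leq d$. By Lemma \ref{lem:mass}, the numbers $y_j=\Im(\e^{-\ii\pi t}Z^\delta(\tau^jB))$ are at most $C\eta\,\nu(B)$. Their sum is zero, so $|y_j|\leq dC\eta\,\nu(B)$. Finally $Z_\alpha=Z^\delta\circ(1-\tau^{-1})^{-2}$ is a fixed real linear combination of the $Z^\delta\circ\tau^j$. All constants are independent of $\delta$, so $\eta$ is uniformly bounded below.
\end{proof}

\subsection{Stable objects of small mass}

\begin{proposition}\label{prop:light}
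There is $C$ such that $k(1),\dots,k(r)$ are $(C,1)$-light for $\sigma^\delta$, for all $\delta\in(0,1]^r$.
\end{proposition}

These objects are as in Setting \ref{set:light}. Indeed, by \eqref{eq:ext}, $\Ext^1(k(j'),k(j))\neq0$ forces $j'-j=1-b(d-2)$ with $b\geq0$. Since $|j'-j|\leq d-4$, this means $j'=j+1$.

In this subsection phases, masses and truncations refer to $\sigma=\sigma^{(1,\dots,1)}$. The functional $f=\Im Z^\delta$ is independent of $\delta$, and $k(0),\dots,k(r)$ is a basis of its kernel. Let $\widehat\Gamma$ be the convex cone spanned by this basis, and let $\Gamma$ be its face spanned by $k(1),\dots,k(r)$. Note that $\tau^{-1}\Gamma$ is also a face of $\widehat\Gamma$.

Along a segment in $(0,\infty)^r$ the derivative $\dot Z$ is real, so $|\dot\phi|\leq C|\sin\pi\phi|$ on stable objects. By \ref{G5} and Gr\"onwall's inequality, the categories $\cP^\delta(0)$ and $\cP^\delta(0,1)$ are independent of $\delta$, and
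\begin{equation}\label{eq:gronwall}
\cP[-\eta,\eta]\subset\cP^\delta[-C_\delta\eta,C_\delta\eta].
\end{equation}

Fix positive numbers $\lambda_i$. We call a sequence of objects $(F_i)$ \textbf{horizontal of class $u$} if
\begin{itemize}[nosep]
\item $m(F_i)=O(\lambda_i)$ and $[F_i]/\lambda_i\to u$ in $\varLambda_\R$;
\item for some $\eta_i\to0$, the HN factors of $F_i$ with phase outside $[-\eta_i,\eta_i]$ have total mass $o(\lambda_i)$.
\end{itemize}
Then $f(u)=0$, and \eqref{eq:gronwall} gives $\Re Z^\delta(u)\geq0$ for all $\delta\in(0,\infty)^r$. Hence $u\in\widehat\Gamma$.

We will use the following criterion. Suppose that $m(F_i)=O(\lambda_i)$ and $f(F_i)=o(\lambda_i)$. Suppose also that $F_i$ lies in $\cP[-\eta_i,a]$ or in $\cP[-a,\eta_i]$, where $a<1$ is fixed and $\eta_i\to0$. Then the sum of $|f|$ over the HN factors is $o(\lambda_i)$, so a subsequence is horizontal.

\begin{lemma}\label{lem:horizontal}
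Let $k_\bullet=\bigoplus_{j=0}^rk(j)$. If $(F_i)$ is horizontal of class $u\in\Gamma\setminus\{0\}$, then
\[
\limsup\hom(F_i,k_\bullet)/\lambda_i>0\qquad\text{and}\qquad\limsup\hom(k_\bullet,F_i)/\lambda_i>0.
\]
\end{lemma}
\begin{proof}
We use induction on $N$; the case $N=0$ is clear. We drop the index $i$ and pass to subsequences freely. By Lemma \ref{lem:mass}, mass is comparable to $\nu$. So $\iota^*$ and $\tau^{\pm1}$ increase mass by at most a bounded factor, and factors of mass $o(\lambda)$ change dimensions of Hom spaces by $o(\lambda)$. We may therefore assume that $F\in\cP[-\eta,\eta]$, where $\eta\to0$.

By Lemma \ref{lem:hyper}(2), $G=\iota^*F$ has phases in $[-\eta,1+\eta]$. Since $f(u-\tau^{-1}u)=0$, we have $f(G)=o(\lambda)$. So the sum of $|f|$ over the HN factors of $G$ is $o(\lambda)$. Hence $G_0=G_{\leq1/2}$ and $G_1=G_{>1/2}[-1]$ are horizontal, of classes $g_0,g_1\in\widehat\Gamma$ with
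\[
g_0-g_1=u-\tau^{-1}u.
\]
The right-hand side has a positive and a negative coefficient in the basis $k(0),\dots,k(r)$. So $g_0\neq0$ and $g_1\neq0$.

Let $K$ be the fibre of $F\to\iota_*G_0$. It is an extension of $\iota_*G_0[-1]$ and $F$, and also of $\tau^{-1}F$ and $\iota_*G_1[1]$. So $K\in\cP[-1+\varepsilon-\eta,\eta]$, and $K$ is horizontal by the criterion. Therefore
\[
u-g_0=\tau^{-1}u-g_1\in\widehat\Gamma.
\]
Since $\Gamma$ and $\tau^{-1}\Gamma$ are faces, $g_0\in\Gamma$ and $\tau g_1\in\Gamma$. In particular $f(\tau g_1)=0$. Apply the criterion to the twist of the part of $G_1$ with phases near $0$. It shows that $\tau G_1$ is horizontal, of class $\tau g_1$.

Finally, adjunction and a comparison of phases give
\[
\hom(F,k_\bullet)=\hom(G_0,k_\bullet),\qquad\hom(k_\bullet,F)=\hom(k_\bullet,\tau G[-1])\geq\hom(k_\bullet,\tau G_1).
\]
We conclude by induction, applied to $G_0$ and $\tau G_1$.
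\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
We first claim that there are $\eta_0,c>0$ such that
\begin{equation}\label{eq:isolated}
\Re Z^\delta(F)\geq c\,m(F)\qquad\text{for all }\delta\in[0,1]^r,
\end{equation}
whenever $F$ is $\sigma$-stable, $|\phi(F)|\leq\eta_0$, and $F\not\cong k(1),\dots,k(r)$.

Otherwise there is a sequence of such objects $F_i$ which is horizontal for $\lambda_i=m(F_i)$, of a class $u\neq0$ with $\Re Z^\delta(u)\leq0$ for some $\delta\in[0,1]^r$. Then $u\in\Gamma$. We may assume that the phases of the $F_i$ are all non-negative or all non-positive. Lemma \ref{lem:horizontal} gives, for infinitely many $i$, a non-zero map $F_i\to k(j)$ in the first case and $k(j)\to F_i$ in the second, where $0\leq j\leq r$. By stability it is an isomorphism. So $F_i\cong k(0)$, which contradicts $u\in\Gamma$.

Now let $F$ be $\sigma^\delta$-stable and not a shift of $k(1),\dots,k(r)$. By Lemma \ref{lem:mass} it suffices to show that $|Z^\delta(F)|\geq c'm(F)$, with $c'$ independent of $\delta$. If $F\in\cP^\delta(0)=\cP(0)$, this is \eqref{eq:isolated}. Otherwise we may assume that $F\in\cP(0,1)$.

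Let $A$ be a $\sigma$-stable factor of $F$. The number $Z^\delta(A)/m(A)$ is uniformly bounded, and its imaginary part is $\sin\pi\phi(A)$. By \eqref{eq:isolated}, its real part is at least $c$ if $\phi(A)\leq\eta_0$, and at most $-c$ if $\phi(A)\geq1-\eta_0$. So it is bounded away from zero. Moreover, uniformly in $\delta$, its argument is near $0$ (resp.\ $\pi$) if and only if $\phi(A)$ is near $0$ (resp.\ $1$).

In the common heart $\cP(0,1]$, the object $F$ has a $\sigma$-stable subobject $A^+$ of phase $\phi^+(F)$ and a $\sigma$-stable quotient $A^-$ of phase $\phi^-(F)$. By $\sigma^\delta$-stability, $\arg Z^\delta(A^+)\leq\arg Z^\delta(A^-)$. So $\phi^+(F)$ cannot be near $1$ while $\phi^-(F)$ is near $0$. Hence all the $Z^\delta(A)$ lie in a sector whose angle is uniformly less than $\pi$. Adding them gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflex}]
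Let $\theta_0<1$ bound the $\sigma^\delta$-phase of $k(r+1)$ for $\delta\in(0,1]^r$. Choose $\theta\in[1-\varepsilon,1)$ and $\eta>0$ such that
\[
\theta+2\eta<1,\qquad\theta_0-r\theta+2\eta<1-r=4-d.
\]
By Proposition \ref{prop:light} we can apply Proposition \ref{prop:rotate} with $S_j=k(j)$ and $q_j=j\theta$. We obtain $\sigma'$, in the component of the Gepner point, such that $\phi^+_{\sigma'}$ differs by at most $\eta$ from
\[
\omega(G)=\max\Big(\{\phi^+_{\sigma^\delta}(G)\}\cup\{j\theta+m\mid0\leq j\leq r,\ \Hom(k(j)[m],G)\neq0\}\Big).
\]
Including $j=0$ does not change \eqref{eq:newphase}, since $k(0)\in\cP^\delta(0)$. Lemma \ref{lem:uniform} and the equality $\Hom(k(j)[m],\tau G)=\Hom(k(j-1)[m],G)$ give $\omega(\tau G)\leq\omega(G)+\theta$. Thus $\tau^*\sigma'\leq\sigma'\ord{\theta+2\eta}$.

Taking for $G$ the last $\sigma'$-HN factor of $k(r)$ gives $\phi^-_{\sigma'}(k(r))\geq r\theta-\eta$. If $\Hom(k(j)[m],k(r+1))\neq0$ with $0\leq j\leq r$, then \eqref{eq:ext} gives $j+m=(1-b)(d-2)$ with $b\geq1$. So $j\theta+m\leq0$, and $\phi^+_{\sigma'}(k(r+1))\leq\theta_0+\eta$.

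Now replace $\sigma'$ by $(\tau^{r+1})^*\sigma'$. This stays in the same component, because $\tau^*$ moves the Gepner point inside its $\C$-orbit.
\end{proof}

\section{The restriction chamber}\label{sec:chamber}

In this section $X\subset\pro^M$ is a smooth connected projective variety of dimension $n\geq1$, and $T=-\otimes\cO_X(1)$. We use the lattice $\varLambda_H$ of Hilbert polynomials. Thus $\cU(X)=\{\sigma\mid T^*\sigma<\sigma\ord1\}$.

\begin{lemma}\label{lem:geometric}
Let $\sigma\in\cU(X)$. Then $\sigma\leq T^*\sigma$, and all skyscraper sheaves are stable of one phase. This phase and the central charge determine $\sigma$ within $\cU(X)$.
\end{lemma}
\begin{proof}
Every point $p$ lies on a flag of smooth hyperplane sections ending in a finite reduced set. By Lemma \ref{lem:hyper}(1), $\sigma$ induces a stability condition on each of them. On the finite set, $T$ is the identity and $\cO_p$ is stable. So $\cO_p$ is $\sigma$-semistable, and Lemma \ref{lem:hyper}(2) gives $\sigma\leq T^*\sigma$ by induction. As $\cU(X)$ is open and the class of $\cO_p$ is primitive, $\cO_p$ is stable.

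The phases of points agree modulo $2$. On a smooth connected curve section, choose a semistable $E$ such that $\mathcal H^0(E)$ has positive rank. Some HN factor of the structure sheaf will do. Every point $\cO_p$ of the curve is a summand of some $\iota^*E$, so its phase lies in $[\phi(E),\phi(E)+1]$. Hence the phase is constant on the curve. Any point is joined to a general point by such a curve, so the phase is constant on $X$.

Let $\sigma_1,\sigma_2$ have the same central charge and the same phase of points. By induction on the dimension they agree on every smooth hyperplane section $D=\{x=0\}$. Let $E\in\cP_1(t)$ and $F\in\cP_2(<t-1)$. By Lemma \ref{lem:hyper}(2) and \eqref{eq:hyper}, the map
\[
x\colon\Hom(E,F(-m-1))\to\Hom(E,F(-m))
\]
is bijective for all $m\geq0$. For $m\gg0$, the dual of $\Hom(E,F(-m))$ is $\mathrm H^0(\mathcal F(m))$, where $\mathcal F=\mathcal H^n(E\otimes F^\vee\otimes\omega_X)$. So $\mathcal F/x\mathcal F=0$. The sections $D$ cover $X$, so $\mathcal F=0$ and $\Hom(E,F)=0$. By symmetry and Lemma \ref{lem:rigid}(1), $\sigma_1=\sigma_2$.
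\end{proof}

For $0<\psi<1$ put $\cU_\psi=\{\sigma\mid T^*\sigma\leq\sigma\ord\psi\}$. These sets increase with $\psi$, and their union is $\cU(X)$.

\begin{lemma}\label{lem:operation}
Let $\sigma\in\cU_\psi$, and let $\beta\in\C^*$ have argument $\pi\psi$. Then $\sigma$ is joined by a path in $\cU_\psi$ to a stability condition with central charge $Z\circ(1+\beta T^{-1})$.
\end{lemma}
\begin{proof}
Let $\sigma'$ be $(T^{-1})^*\sigma\ord\psi$ with its central charge multiplied by $|\beta|$. The hypothesis and Lemma \ref{lem:geometric} give $\sigma\leq\sigma'\leq\sigma\ord\psi$. Along the path $\sigma_t$ of Proposition \ref{prop:sum} we have
\[
T^*\sigma_t\leq T^*\sigma'\leq\sigma\ord\psi\leq\sigma_t\ord\psi.
\]
So the path lies in $\cU_\psi$. Its midpoint is $\sigma+\sigma'$ up to rescaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chamber}]
Put $u=1-T^{-1}$ and $A=\C[u]/(u^{n+1})$. Then $\varLambda_H\otimes\C$ is a free $A$-module of rank one, whose socle is spanned by the class of a point. Its dual is therefore generated by any central charge that does not vanish on points. So, given $\sigma,\sigma'\in\cU_\psi$, we can write $Z'=\lambda Z\circ g$ with $\lambda\in\C^*$ and $g\in1+uA$.

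We have $1+\beta T^{-1}=(1+\beta)(1-su)$, where $s=\beta/(1+\beta)$. Choose $\beta_1,\dots,\beta_n$ with
\[
\pi\psi<\arg\beta_1<\dots<\arg\beta_n<\pi,
\]
and put $h=\prod_j(1-s_ju)$. The $s_j$ are distinct, so the map $(\beta_j)\mapsto h\in1+uA$ is a local isomorphism at this point. Hence for $m\gg0$ the element $h\exp(-\frac1m\log g)$ arises from numbers $\beta_j'$ satisfying the same inequalities.

Apply Lemma \ref{lem:operation} to $\sigma$, first $m$ times with $\beta_1$, then $m$ times with $\beta_2$, and so on. Do the same to $\sigma'$ with the $\beta_j'$. Both resulting central charges are proportional to $Z\circ h^m$. By Lemma \ref{lem:geometric} the two results lie in one $\C$-orbit, and this orbit is contained in $\cU(X)$. Thus $\cU(X)$ is connected.

It remains to compare with the large-volume conditions $\sigma_X^{a,b}$, $a\gg0$, which define $\Stab^\dagger(X)$. We recall their construction from \cite[\S\S5--6]{Li26} and \cite{LLL}. They are induced from a continuous family $\sigma^{a,b}$, $a>0$, on the $M$-th power of an elliptic curve. The inducing functor is push-forward to $\pro^M$ followed by pull-back along a finite cover, and it preserves HN filtrations. Twisting by $\cO(1)$ translates $b$ by a constant $b_0$. Moreover, the slicing of $\sigma^{m^2a,m^2b}$ is induced from that of $\sigma^{a,b}$ along multiplication by $m$.

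Consequently the distance between the slicings of $\sigma_X^{m^2,0}$ and its twist is at most the distance between those of $\sigma^{1,0}$ and $\sigma^{1,b_0/m^2}$. This tends to zero, so $\sigma_X^{m^2,0}\in\cU(X)$ for $m\gg0$.
\end{proof}

\section{From the Kuznetsov component to large volume}\label{sec:main}

We return to a smooth Fano hypersurface $X=\{W=0\}\subset\pro^{n+1}$ of degree $d\geq3$, with $\ell=n+2-d$ and homogeneous coordinate ring $R$.

\subsection{Orlov's equivalence}

Identify $\MF(W)$ with the graded singularity category of $R$, and consider
\[
\varPsi\colon\Db(X)\to\MF(W),\qquad E\longmapsto\bigoplus_{j\geq1}\mathsf R\Gamma(X,E(j)).
\]
By \cite[Theorems 2.5 and 3.10]{Orl}, $\varPsi$ restricts to an equivalence on $\Ku(X)$. It kills $\cO_X(-\ell),\dots,\cO_X(-1)$, so it is the right adjoint of the inclusion of $\Ku(X)$. On $\Ku(X)$ one may equally sum over $j\geq0$. That sum sends $\cO_X$ to the free module $R$, so $\varPsi$ turns the rotation functor into the grading shift. From the cohomology of line bundles,
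\begin{equation}\label{eq:Psi}
\varPsi\cO_X(t)=(R/R_{>t})(t)[-1]\quad(t\geq0),\qquad\varPsi\cO_X(-\ell-1)=k(-1)[-n].
\end{equation}
In particular $\varPsi\cO_X=k[-1]$.

By \eqref{eq:Psi}, a class in $\mathrm K_0(\Ku(X))$ has zero Hilbert polynomial if and only if it vanishes in $\varLambda$. Hence \eqref{eq:SOD} gives $\varLambda_H=\Z^\ell\oplus\varLambda$.

\begin{remark}
On classes with zero Hilbert polynomial, $\tau$ acts as $T$, and hence unipotently. So the central charge of any numerical Gepner stability condition factors through $\varLambda$. By Theorem \ref{thm:polygon}, the Gepner conditions of \cite{Liu,Wu,ALT} are therefore given by regular polygons.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Put $S_j=\cO_X(-j)[j]$ for $1\leq j\leq\ell$. For $j\neq j'$, the group $\Ext^m(S_j,S_{j'})$ is non-zero only if $m=j-j'>0$. So the $S_j$ are as in Setting \ref{set:light}, and they are the simple objects of a finite-length heart in the category they generate.

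\smallskip\noindent\textbf{Step 1: gluing.} Let $\sigma'$ be as in Theorem \ref{thm:reflex}, and choose a path from $\sigma_X$ to $\sigma'$. Give $S_j$ the phase $p$ and the mass $\delta_j\in(0,1]$. The images of the $S_j$ under the left adjoint of the inclusion of $\Ku(X)$ have bounded phases along the path. So for $p\ll0$, condition \eqref{eq:gap} holds for \eqref{eq:SOD} with $\varepsilon=2$ along the whole path.

Proposition \ref{prop:glue} gives stability conditions on $\Db(X)$ whose stable objects are those of $\Ku(X)$ and the shifts of the $S_j$. They vary continuously with $\delta$ and along the path. Let $\sigma^\delta$ denote the gluing with $\sigma'$. By Lemma \ref{lem:mass}, the $S_j$ are $(C,1)$-light for $\sigma^\delta$, with $C$ independent of $\delta$.

For $t\geq1$, define $\sigma_t$ by gluing $\sigma_X$ with the $S_j$ of mass $1$ and phase $p-j(t-1)$. It has properties (2) and (3); the phase formula follows from $\mathsf S_{\Ku(X)}=\tau^{-\ell}[n]$ \cite{Kuz}. Moreover $\sigma_1$ lies in the component of every $\sigma^\delta$. By Theorem \ref{thm:chamber}, it remains to show that this component meets $\cU(X)$.

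\smallskip\noindent\textbf{Step 2: raising the line bundles.} Put $\kappa=\phi^+_{\sigma'}(k[-1])$ and $s=\phi^+_{\sigma'}(k)-\phi^-_{\sigma'}(k(-1))$. The inequality $s<4-d$ says that $n-1+s<\ell+1$. So we can choose $\theta<1$ with
\begin{equation}\label{eq:theta}
\tau^*\sigma'\leq\sigma'\ord\theta,\qquad n-1+s\leq(\ell+1)\theta,\qquad\ell(1-\theta)\leq\theta.
\end{equation}
We may assume that $p\leq\kappa$. Apply Proposition \ref{prop:rotate} with $q_j=\kappa+j(1-\theta)$ and $2\eta<1-\theta$, and call the result $\sigma''$.

We call an object \emph{basic of weight $q$} if it is either a $\sigma'$-semistable object of $\Ku(X)$ of phase $q$, or $\cO_X(-j)[m]$ with $1\leq j\leq\ell$ and $q=\kappa-j\theta+m$. Let $\omega(G)$ be the largest weight of a basic object with a non-zero map to $G$. This is the number \eqref{eq:newphase}, so $|\phi^+_{\sigma''}(G)-\omega(G)|\leq\eta$.

\smallskip\noindent\textbf{Step 3: the twist.} We claim that if $A$ is basic of weight $q$, then $A(-1)$ is an extension of basic objects of weight at least $q-\theta$. This is clear for $A=\cO_X(-j)$ with $j<\ell$.

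For $A\in\Ku(X)$, right mutation through $\cO_X$ gives the triangle
\[
\tau^{-1}A\longrightarrow A(-1)\longrightarrow\bigoplus_m\Hom(A,\cO_X[m])^\vee\otimes\cO_X(-1)[m].
\]
The first term has phases at least $q-\theta$. If $\Hom(A,\cO_X[m])=\Hom(A,k[m-1])$ is non-zero, then $m\geq q-\kappa$. So $\cO_X(-1)[m]$ has weight at least $q-\theta$.

Finally let $A=\cO_X(-\ell)$, so that $q-\theta=\kappa-(\ell+1)\theta$. Right mutate $\cO_X(-\ell-1)$ successively through $\cO_X(-\ell),\dots,\cO_X(-1)$. By induction, the object reached before the mutation through $\cO_X(-j)$ is an extension of objects $\cO_X(-j')[m]$ with $j'>j$ and $m\geq-(\ell-j)$. Morphisms from $\cO_X(-j')$ to $\cO_X(-j)$ lie in degree zero. So this mutation introduces only objects $\cO_X(-j)[m]$ with $m\geq-(\ell-j)$. By \eqref{eq:theta} their weights are at least
\[
\kappa-j\theta-(\ell-j)=\kappa-\ell\theta-(\ell-j)(1-\theta)\geq\kappa-(\ell+1)\theta.
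\]
The final object is $k(-1)[-n]\in\Ku(X)$, by \eqref{eq:Psi}. Its phases are at least $\kappa-(n-1+s)\geq\kappa-(\ell+1)\theta$. This proves the claim.

The claim gives $\omega(G(1))\leq\omega(G)+\theta$. Hence $T^*\sigma''\leq\sigma''\ord{\theta+2\eta}$, and $\sigma''\in\cU(X)\subset\Stab^\dagger(X)$. So $\sigma_1\in\Stab^\dagger(X)$. We take for $(\sigma_t)_{0\leq t\leq1}$ any path from a large-volume stability condition to $\sigma_1$. \qed

\end{document}
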